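# The minimax cost of nonignorable missingness for arbitrary missingness patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the realisable contamination model of Ma, Verchand, Berrett, Wang and Samworth, an ε-fraction of the rows of a data set are missing not at random. Sharp rates for mean estimation are known when each row is either complete or empty. They are much better than the rates under Huber contamination. We treat every distribution of missingness patterns. For moment and tail classes, the minimax rate is determined by one finite-dimensional parameter of the pattern distribution. For Gaussian data, we characterise the rate by a modulus of continuity and find the exact asymptotic minimax constant. For independently missing entries we evaluate the rates in closed form. The known picture then reverses: the sample complexity is exponential in the dimension, and with fewer samples, selectively deleting entries is as harmful as replacing rows by arbitrary outliers.

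## 1. The model and previous results

For $x\in\mathbb R^d$ and $S\subseteq[d]$, let $x_S$ be $x$ with the entries outside $S$ set to zero. A row $X$ with observed set $S$ is recorded as $Z=(S,X_S)$. Fix a distribution $\pi$ on patterns $S$, with support $\mathcal S$. Put
$$q_T=\pi(S\supseteq T),\qquad q_j=q_{\{j\}},\qquad p_j=1-q_j,\qquad q_{\min}=\min_jq_j>0 .$$

Let $M_P$ be the law of $Z$ when $X\sim P$ and $S\sim\pi$ are independent. In the *realisable model* [1] we observe $n$ independent rows from
$$R=(1-\epsilon)M_P+\epsilon Q,$$
where $Q$ is the law of $(S,X_S)$ with $X\sim P$ and with $S$ depending arbitrarily on $X$. In the *arbitrary* (Huber) model, $Q$ is unrestricted.

Let $\mathcal E_n(\delta)$ be the smallest Euclidean error with which the mean of $P$ can be estimated with probability $1-\delta$, uniformly over the realisable model and a given class of laws $P$. Estimators may be randomised and may use $\pi$ and $\epsilon$. Write
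$$\mathcal E_n=\mathcal E_n(1/4),\qquad \kappa=\epsilon/(1-\epsilon),\qquad L=\log n,\qquad \bar\Phi=1-\Phi .$$

**Previous results.** The sharp theory concerns *all-or-nothing* missingness, $\mathcal S\subseteq\{\emptyset,[d]\}$. Take the observation probability fixed and $\epsilon$ small.

- Ma et al. [1] showed that contamination costs only $\epsilon$ for finite-variance and sub-Gaussian laws, in every dimension. They also showed that a Gaussian mean can be estimated consistently.
- Ma, Verchand, Gao and Samworth [2] sharpened the univariate theory, including some sharp asymptotic constants for confidence intervals.
- Verchand, Pensia, Haque and Kuditipudi [3] found the Gaussian rate $\epsilon/\sqrt{\log(1+n\epsilon^2/d)}$. For fixed $\epsilon$, accuracy $\rho$ thus takes $d\,e^{\Theta(1/\rho^2)}$ samples.
- Both [3] and Diakonikolas, Kane and Pittas [4] showed that efficient statistical query algorithms need roughly $d^{1/\rho^2}$ samples.

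For other patterns one can work coordinatewise or use estimators for arbitrary contamination [1, 6], and an appendix of [3] gives an extension to several patterns. To our knowledge, the sharp dependence on $\pi$ was unknown, and no lower bound showed that partially observed rows are intrinsically harder. The survey [5, §3.4.4] lists optimal rates and efficient algorithms beyond the setting of [3, 4] as open.

## 2. Results

The table shows some consequences of our theorems. Each entry is observed with a fixed probability $q\in(0,1)$, $\epsilon$ is small, and $n\ge(d/\epsilon^2)^2$.

| Class | All-or-nothing [1, 3] | Independent entries (new) | Arbitrary contamination |
|---|---|---|---|
| Gaussian | $\epsilon/\sqrt{\log n}$ | $\epsilon\min\{\sqrt{d/\log n},\,1\}$ | $\epsilon$ |
| Sub-Gaussian | $\epsilon$ | $\epsilon\min\{\sqrt d,\sqrt{\log(1/\epsilon)}\}$ | $\epsilon\sqrt{\log(1/\epsilon)}$ |
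| Finite variance | $\epsilon$ | $\min\{\epsilon\sqrt d,\sqrt\epsilon\}$ | $\sqrt\epsilon$ |

The reason for the difference is simple. An all-or-nothing mechanism can display an extreme observation only if the row is extreme. In high dimensions, however, a typical row has sub-rows that look extreme.

### 2.1 Moment and tail classes

Let $\psi:[0,\infty)\to[0,\infty)$ be convex, with $\psi(0)=0$, $\psi(1)=1$ and $\psi(t)/t^2$ nondecreasing. For a random vector $Y$, put
$$\|Y\|_\psi=\inf\Big\{s>0:\ \sup_{\|w\|=1}\mathbb E\,\psi(|\langle w,Y\rangle|/s)\le1\Big\}.$$
Consider the class of laws with $\|X-\mathbb EX\|_\psi\le1$. The choices $\psi(t)=t^r$ ($r\ge2$) and $\psi(t)=t^2e^{t^r-1}$ ($r\ge1$) give the isotropic moment and Orlicz classes of [1], up to constants.

Define the *hiding radius*
$$\Lambda=\Lambda_\psi(\pi)=\sup\big\{\|u\|:\ \exists\,(y^S)_{S\in\mathcal S}\text{ with }(y^S)_S=u_S\text{ for all }S,\ \ \|y^S\|_\psi\le1\text{ for }S\sim\pi\big\}.$$
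It measures how long $u$ can be if, after its missing entries are filled in freely, it looks like a draw from a well-behaved law.

**Theorem 1.** Let $\pi$ be any pattern distribution with $q_{\min}\ge q_0$. If $\epsilon\le c(q_0)$ and $n\ge d/\epsilon^2$, then
$$\frac\epsilon8\min\{\Lambda,\psi^{-1}(1/\epsilon)\}\ \le\ \mathcal E_n\ \le\ C(q_0)\,\epsilon\min\{\Lambda,\psi^{-1}(1/\epsilon)\}.$$
The lower bound holds for all $n$, $\epsilon$ and $\pi$.

The rate under arbitrary contamination is $\epsilon\psi^{-1}(1/\epsilon)$. So realisability helps exactly when $\Lambda\ll\psi^{-1}(1/\epsilon)$. Section 3.3 verifies three examples.

- Under monotone dropout, $\Lambda\asymp1$.
- For finite variance and independently missing entries, $\Lambda^2\asymp1+\sum_jp_j$.
- For finite variance, let a fraction $\alpha$ of the patterns be complete and the rest have independent entries with fixed $q$. Then $\mathcal E_n\asymp\min\{\epsilon/\sqrt\alpha,\ \epsilon\sqrt d,\ \sqrt\epsilon\}$. Complete-case analysis gives only $\epsilon/\alpha$ when $\alpha\ge\epsilon$.

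### 2.2 Gaussian data

From now on $P=\gamma_\theta=N(\theta,I_d)$ and $M_\theta=M_{\gamma_\theta}$. For a set $A$ of observations, let
$$A^\uparrow=\{x:(S,x_S)\in A\text{ for some }S\}$$
be the set of rows that deletions can move into $A$. Define
$$D(\theta)=\sup_A\{M_\theta(A)-M_0(A)-\kappa\gamma_0(A^\uparrow)\},\qquad \omega(\tau)=\sup\{\|\theta\|:D(\theta)\le\tau\}.$$
Fix $\eta\in(0,1)$. We use the sample size condition
$$n\ge n_0(\eta),\qquad d\le\epsilon^2(1-\epsilon)^2n^{1-\eta}.\tag{N}$$

**Theorem 2.** For every $\pi$ and every $\epsilon\in(0,1)$, under (N),
$$\min\{\mathcal E_n,1\}\asymp\min\{\omega(n^{-3}),1\}.$$
The constants depend only on $\eta$.

In fixed dimension the answer is exact. Let $P=N(\theta,\Sigma)$ with $\Sigma$ known and positive definite. Regarding $u_T$ as a vector in $\mathbb R^T$, put
$$K=\Big\{u:\ (u_T^\top\Sigma_{TT}^{-1}u_T)^{1/2}\le\log(1+\kappa/q_T)\text{ whenever }q_T>0\Big\}.$$
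Let $J(K)$ be the supremum of the Euclidean circumradius of $F$ over all sets $F$ with $F-F\subseteq K$.

**Theorem 3.** For every $d$, $\pi$, $\Sigma$, $\epsilon\in(0,1)$ and $\delta\in(0,\frac1{d+1})$,
$$\lim_{n\to\infty}\sqrt{2\log n}\ \mathcal E_n(\delta)=J(K).$$

For example, take $\Sigma=I_d$. For all-or-nothing missingness, $K$ is a ball, and Jung's theorem gives $J(K)=\sqrt{d/(2d+2)}\,\log(1+\kappa/q)$. For independent entries with $\kappa\le q\le1/2$, $K$ is a cube, because $(1+a)^{\sqrt k}\le1+2^{k-1}a$ for $a\in[0,1]$. Then $J(K)=\frac12\sqrt d\,\log(1+\kappa/q)$.

Next let the entries be observed independently with probability $q\in(0,1]$. Put $p=1-q$, $\lambda=\log(1+\epsilon/q)$ and
$$\Psi=\begin{cases}\min\Big\{1,\ \ \lambda\sqrt{\dfrac dL},\ \ \dfrac\epsilon{\sqrt q}+\sqrt{\dfrac{\epsilon\lambda}q}\,L^{-1/4}\Big\},&q\le\frac12,\\[3mm] \epsilon\min\Big\{1,\ \ \dfrac1{\sqrt L}+\dfrac{p\sqrt d}{\sqrt{pL+\log(e+dp^2L)}}\Big\},&q>\frac12.\end{cases}$$

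**Theorem 4.** For all $q\in(0,1]$ and $\epsilon\le1/2$, under (N), $\min\{\mathcal E_n,1\}\asymp\Psi$, with constants depending only on $\eta$. The bound $\mathcal E_n\ge c\Psi$ holds with a universal $c$ whenever $L\ge4$.

For $q>1/2$, let $m=pd$ be the expected number of missing entries in a row. The rate $\epsilon/\sqrt{\log n}$ survives exactly when $m\lesssim1+\sqrt{d/\log n}$. The rate is Huber's $\epsilon$ exactly when $m\gtrsim\log n+\sqrt{d\log\log n}$.

**Corollary 5.** Fix $q\in(0,1)$ and let the entries be observed independently.

(a) Fix $\epsilon\in(0,1)$. For $n\ge\max\{d^2,n_0\}$, with $n_0$ and all constants depending on $q$ and $\epsilon$,
$$\mathcal E_n\asymp\min\{1,\sqrt{d/\log n}\}\quad\text{if }\epsilon<\tfrac12,\qquad\quad\mathcal E_n\asymp\sqrt{d/\log n}\quad\text{if }\epsilon\ge\tfrac12 .$$
Hence a small accuracy $\rho$ takes $\exp(\Theta(d/\rho^2))$ samples.

(b) If $\epsilon\le c(q)$ and $C(q)d\le n\le e^d$, the realisable and arbitrary models both have minimax error $\asymp\sqrt{d/n}+\epsilon$.

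The loss of the advantage over Huber's model does not require independence. Put $r_\pi=d/\|\mathrm{Cov}_\pi(\mathbf 1_S)\|_{\rm op}$.

**Proposition 6.** For every $\pi$ with $\min_jp_j\ge p_0$, and for $L\ge4$,
$$\mathcal E_n\ge c\,p_0\min\{\epsilon,\ L^{-1/2}\log(1+\epsilon\sqrt{r_\pi})\}.$$

So if $\epsilon$ and $p_0$ are fixed and $r_\pi\ge d^{\Omega(1)}$, no polynomial sample size gives consistency.

**Proposition 7.** Let $q_{\min}\ge q_0$, let $\epsilon\le c$ and assume (N), with constants now depending on $q_0$ and $\eta$. A polynomial-time estimator has error at most $C\epsilon\min\{1,\sqrt{d/L}\}$ with probability $3/4$.

For independent entries with fixed $q\in(0,1)$, this is minimax optimal by Theorem 4. The information–computation gap of [3, 4] is therefore absent in that setting.

**Scope.** Theorems 1, 2 and 4 concern the regime where contamination dominates sampling error. The constant in Theorem 1 depends on $q_{\min}$, and the estimators in Theorems 1 and 2 are not claimed to be efficient. Adding independent noise to the observed entries preserves realisability. Hence the finite-sample Gaussian rates also hold for any known $\Sigma$ with eigenvalues bounded above and below.

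## 3. Proof of Theorem 1

### 3.1 Lower bound

Take $u$ and $(y^S)$ as in the definition of $\Lambda$, scaled down if necessary so that $\|u\|\le\psi^{-1}(1/\epsilon)$. Let $P_0$ be the law of $\xi y^S$, where $S\sim\pi$ and $\xi$ is an independent uniform sign. Put
$$\beta=\frac\epsilon{2-\epsilon},\qquad P_\pm=(1-\beta)P_0+\beta\delta_{\pm u}.$$

Under $P_-$, the contaminating mechanism reveals the pattern $S$ if the row was generated as $+y^S$, and reveals nothing otherwise. Under $P_+$ it does the same for $-y^S$. Since $\epsilon(1-\beta)/2=(1-\epsilon)\beta$, both observed laws equal
$$(1-\epsilon)\{(1-\beta)M_{P_0}+\beta M_{\delta_u}+\beta M_{\delta_{-u}}\}$$
plus the same mass on the empty row.

Under $P_\pm$ we have $\mathbb E\psi(|\langle w,X\rangle|)\le2$ for unit vectors $w$. So $\|X\|_\psi\le2$ and $\|X-\mathbb EX\|_\psi\le4$. After division by 4, we have two indistinguishable laws in the class with means $\pm\beta u/4$. Hence $\mathcal E_n\ge\epsilon\|u\|/8$.

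### 3.2 Upper bound

Let $\theta=\mathbb EX$. Constants depend only on $q_0$.

**Step 1: a pilot estimate.** Since $t^2\le1+\psi(t)$, we have $\mathrm{Cov}(X)\preceq2I$. Put $t_*=\sqrt{40/q_0}$. For unit $v$ and $m\in\mathbb R^d$, define the sets of observations
$$A_{v,m}=\{|\langle v,(x-m)_S\rangle|>t_*\},\qquad G_v=\{\|v_S\|^2\ge q_0/2\}.$$
Chebyshev's inequality gives $M_P(A_{v,\theta})\le q_0/20$. Since $\|v_S\|^2\le1$ has mean at least $q_0$, we have $M_P(G_v)\ge q_0/2$.

These sets are unions of at most two half-spaces in $(\mathbf 1_S,x_S)\in\mathbb R^{2d}$. By the VC inequality, with probability $7/8$ their frequencies in the first half of the sample are all within $\epsilon+C\sqrt{d/n}\le q_0/20$ of their $M_P$-probabilities.

Choose $\tilde\theta$ so that every $A_{v,\tilde\theta}$ has frequency at most $q_0/10$. This is possible because $\theta$ qualifies. Take $v$ parallel to $\theta-\tilde\theta$. Some row lies in $G_v$ but in neither $A_{v,\theta}$ nor $A_{v,\tilde\theta}$. Hence $\|\theta-\tilde\theta\|\le4t_*/q_0$.

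Now use the second half of the sample. Let
$$H_Sw=(w_j\mathbf 1\{j\in S\}/q_j)_{j\le d},\qquad W=(X-\tilde\theta)/C_1,$$
with $C_1$ so large that $\|H_SW\|_\psi\le1/2$ for every fixed $S$. Note that $\mathbb E_SH_S=I$. It suffices to estimate $\langle v,\mathbb EW\rangle$ for all $v$ in a $1/2$-net of the sphere of size at most $5^d$. The best uniform fit to these estimates has at most four times their largest error.

Write $\mathrm{clip}_b$ for projection onto $[-b,b]$, and put $\mathrm{tail}_b(t)=t-\mathrm{clip}_b(t)$.

**Step 2: the bound $\epsilon\psi^{-1}(1/\epsilon)$.** Average $\mathrm{clip}_b\langle v,H_SW\rangle$ over the rows, with $b=\psi^{-1}(1/\epsilon)$. Under $M_P$, clipping changes the mean by at most $b/\psi(b)=\epsilon b$. Contamination changes it by at most $2\epsilon b$. By Hoeffding's inequality, the sampling error over the net is at most $Cb\sqrt{d/n}\le C\epsilon b$ with probability $7/8$.

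It remains to construct an estimator with error $C\epsilon\Lambda$. Fix $v$.

**Step 3: weights.** Consider the families $y=(y^S)_{S\in\mathcal S}$ for which some $u$ satisfies $(y^S)_S=u_S$ for all $S$. Such a $u$ is unique. On this subspace, the functional $y\mapsto\langle v,u\rangle$ has norm at most $\Lambda$ with respect to $\|y^S\|_\psi$. By the Hahn–Banach theorem it extends to a functional $y\mapsto\mathbb E_S\langle a^S,y^S\rangle$ with
$$\mathbb E_S\langle a^S,y^S\rangle\le\Lambda\|y^S\|_\psi\quad\text{for all families }y.\tag{1}$$
Families with $(y^S)_S=0$ show that $a^S$ is supported on $S$. Constant families show that $\mathbb E_Sa^S=v$.

**Step 4: thresholds.** We claim that there are numbers $b_S\ge0$ such that

(i) $\mathbb E_Sb_S\le2\Lambda$;

(ii) $\mathbb E\max_{S\in\mathcal S}(|\langle a^S,Y\rangle|-b_S)_+\le\Lambda$ whenever $\|Y\|_\psi\le1$;

(iii) $(t\|a^S\|-b_S)_+^2\le\Lambda b_S\,\psi(2t)$ for all $t\ge0$.

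The argument is a form of Kantorovich duality. Add a symbol $o$ with $a^o=0$. For $\mu\in[0,\infty)^{\mathcal S}$, let $V(\mu)$ be the supremum of $\mathbb E|\langle a^I,Y\rangle|$ over joint laws with $\|Y\|_\psi\le1$, $I\in\mathcal S\cup\{o\}$ and $\mathbb P(I=S)\le\mu_S$. The function $V$ is finite and nondecreasing, and $V(0)=0$. It is concave because such joint laws can be mixed.

For a law admissible at $\mu=\pi$, put
$$y^S=\mathbb E[\mathrm{sign}\langle a^S,Y\rangle\,Y\,\mathbf 1\{I=S\}]/\pi(S).$$
Jensen's inequality and $\psi(0)=0$ give $\|y^S\|_\psi\le1$. So $V(\pi)\le\Lambda$ by (1).

Since $\pi$ is an interior point of $[0,\infty)^{\mathcal S}$, there is a supergradient $B\ge0$ at $\pi$:
$$V(\mu)-\langle B,\mu\rangle\le V(\pi)-\langle B,\pi\rangle\quad\text{for all }\mu.$$
Taking $\mu=0$ gives $\mathbb E_SB_S\le\Lambda$. Given $Y$, let $I$ maximise $|\langle a^I,Y\rangle|-B_I$, with $B_o=0$, and take $\mu_S=\mathbb P(I=S)$. This gives
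$$\mathbb E\max_S(|\langle a^S,Y\rangle|-B_S)_+\le\Lambda.\tag{2}$$
So $b_S=B_S+\Lambda$ satisfies (i) and (ii).

For (iii), assume $a^S\ne0$. For $t\ge1$, apply (2) to the vector equal to $ta^S/\|a^S\|$ with probability $1/\psi(t)$ and to zero otherwise. This gives $t\|a^S\|-B_S\le\Lambda\psi(t)$. At $t=1$ it shows that $t_0:=b_S/\|a^S\|\ge1$. At $t=2t_0$ it shows that $\psi(2t_0)\ge b_S/\Lambda$. Hence for $t\ge t_0$,
$$\psi(2t)\ge\frac{b_S}\Lambda\cdot\frac{t^2}{t_0^2}=\frac{t^2\|a^S\|^2}{\Lambda b_S}.$$
For $t<t_0$, the left side of (iii) is zero.

**Step 5: the estimator.** Let $S'\sim\pi$ be an independent pattern. The quantity $\langle a^S,H_{S'}w\rangle$ depends only on $w_{S\cap S'}$, so a row with either pattern determines it. We assign its tail to the first pattern and its bounded part to the second:
$$f(S,w_S)=\mathbb E_{S'}\Big[\mathrm{tail}_{b_S}\langle a^S,H_{S'}w\rangle+\mathrm{clip}_{b_{S'}}\langle a^{S'},H_Sw\rangle\Big].$$
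Put $f=0$ for $S\notin\mathcal S$. Exchanging $S$ and $S'$ in the second term shows that $\mathbb E_Sf(S,w_S)=\langle v,w\rangle$. Thus, with $f$ evaluated at $(S,W_S)$,
$$M_Pf=\langle v,\mathbb EW\rangle.$$

By (i) and (ii), $\mathbb E\max_S|f(S,W_S)|\le3\Lambda$. Therefore $M_P|f|\le3\Lambda$, and realisability gives $Q|f|\le3\Lambda$.

By Jensen's inequality, (iii) and (i), the first term of $f$ has second moment at most $2\Lambda^2$ under $M_P$. The second term is bounded by $2\Lambda$. So $M_Pf^2\le12\Lambda^2$.

Average $f^\flat=\mathrm{clip}_{\Lambda/\epsilon}f$ over the rows. The preceding bounds give
$$|Rf^\flat-M_Pf|\le12\epsilon\Lambda+6\epsilon\Lambda,\qquad R(f^\flat)^2\le12\Lambda^2+\epsilon\cdot\frac\Lambda\epsilon\cdot3\Lambda=15\Lambda^2 .$$
By Bernstein's inequality, with probability $7/8$ the sampling error over the net is at most $C\Lambda\{\sqrt{d/n}+d/(n\epsilon)\}\le2C\epsilon\Lambda$. ∎

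### 3.3 The examples

Constant families show that $\Lambda\ge1$. Testing in the direction $u_T$ gives
$$\|u_T\|\le\psi^{-1}(1/q_T)\le q_T^{-1/2}.\tag{3}$$
Under monotone dropout, $q_{[d]}=q_{\min}$, so $\Lambda\asymp1$.

For independent entries, take $y^S_j=(\mathbf 1\{j\in S\}-q_j)/\sqrt{p_jq_j}$, read as zero if $p_j=0$. For $\psi(t)=t^2$ this gives $\Lambda^2\ge\sum_jp_j/q_j$. Conversely, split $[d]$ greedily into blocks $T$ with $q_T\ge q_0/2$, all but one having $q_T\le1/2$. There are at most $1+2\sum_jp_j$ blocks, so (3) gives the matching upper bound. For fixed $q_j=q$, this $y^S$ is sub-Gaussian, so $\Lambda\asymp\sqrt d$ for that class too.

If complete patterns are mixed in with probability $\alpha$, the same family has second moment at most $1+\alpha dp/q$ in each direction. Together with (3), this gives $\Lambda\asymp\min\{\sqrt d,\alpha^{-1/2}\}$.

## 4. Proof of Theorem 2

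Lemmas 8 and 9 adapt classical tools: duality for capacities [7], moduli of continuity [8], the two-point argument for Huber's model [9], and minimum distance estimation [10]. They bound $\mathcal E_n$ by $\omega$ at two very different tolerances. Lemma 10 closes the gap using hypercontractivity.

Unless stated otherwise, expectations are over independent $S\sim\pi$ and $X\sim\gamma_0$. Let
$$\ell_\theta=\frac{dM_\theta}{dM_0}=\exp\big(\langle\theta,x_S\rangle-\|\theta_S\|^2/2\big).$$
A *mechanism* is a function $g(S,x)\ge0$. Its *output* is $\hat g=\mathbb E[g\mid Z]$ and its *load* is $\bar g=\mathbb E[g\mid X]$.

Suppose $\bar g\le\kappa$. Let a contaminated row $x$ reveal $S$ with probability $\pi(S)g(S,x)/\kappa$, and reveal nothing otherwise. This gives a realisable law for $\gamma_0$ that equals $(1-\epsilon)(1+\hat g)M_0$ away from the empty row.

Since $2\Phi(t/2)-1\ge t/3$ on $[0,1]$, we have
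$$\mathbb E\|\theta_S\|\le3\,\mathrm{TV}(M_\theta,M_0)\le3(\kappa+D(\theta))\qquad\text{for }\|\theta\|\le1.\tag{4}$$

**Lemma 8.** (a) For every mechanism, $D(\theta)\le\mathbb E(\ell_\theta-1-\hat g)_++\mathbb E(\bar g-\kappa)_+$.

(b) There is a mechanism with $\bar g\le\kappa$ for which $h=(\ell_\theta-1-\hat g)_+$ has mean $D(\theta)$. If $\|\theta\|\le1$ and $s\in(0,1]$, then $\mathbb Eh^{1+s}\le e^{3s/2}D(\theta)^{1-s/2}$.

*Proof.* For (a), use
$$\mathbb E[\mathbf 1_A\hat g]=\mathbb E[\mathbf 1_Ag]\le\mathbb E[\mathbf 1_{A^\uparrow}\bar g]\le\kappa\gamma_0(A^\uparrow)+\mathbb E(\bar g-\kappa)_+.$$

For (b), the mechanisms with $\bar g\le\kappa$ and the functions $f(Z)\in[0,1]$ form weakly compact convex subsets of $L^2$. The minimax theorem gives
$$\min_g\mathbb E(\ell_\theta-1-\hat g)_+=\max_f\Big\{\mathbb E[f\,(\ell_\theta-1)]-\kappa\,\mathbb E\max_{S\in\mathcal S}f(S,X_S)\Big\}.$$
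Writing $f=\int_0^1\mathbf 1\{f>t\}\,dt$ bounds the right side by $D(\theta)$, and (a) gives equality. Finally, $\mathbb Eh^3\le\mathbb E\ell_\theta^3\le e^3$, and Hölder's inequality gives the last claim. ∎

**Lemma 9.** (a) For $n\ge4$, $\mathcal E_n\ge\omega(n^{-3})/2$.

(b) If $n\ge\max\{d,4\}$, then $\mathcal E_n\le2\omega(\tau_n)$, where $\tau_n=C_0\sqrt{dL/n}/(1-\epsilon)$ and $C_0$ is universal.

*Proof.* (a) Let $D(\theta)\le n^{-3}$ and take $g$ from Lemma 8(b). After multiplying $g$ by a function of $Z$ with values in $[0,1]$, we may assume $\hat g\le(\ell_\theta-1)_+$, with $h$ unchanged. Away from the empty row, the resulting realisable law is within $L^1$-distance $n^{-3}$ of $(1-\epsilon)\max\{M_0,M_\theta\}$.

The reflection $x\mapsto\theta-x$ gives a realisable law for $\gamma_\theta$ with the same property. The $n$-fold products of these two laws are within $2n^{-2}<1/2$ in total variation. So $\mathcal E_n\ge\|\theta\|/2$.

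(b) Assume $\omega:=\omega(\tau_n)<\infty$. Then $\tau_n\le q_j\le1$ for every $j$, since $D\le q_j$ on the $j$th coordinate axis. Also $\omega\ge\tau_n\ge1/n$, since $D(\theta)\le\|\theta\|$.

For large $C_0$, with probability $7/8$ the first half of the sample reveals every coordinate at least once, and all its entries are within $n$ of their means. This locates $\theta$ in a cube of side $2n$. Take a $1/n$-net of the cube of size $n^{O(d)}$. For each ordered pair $(a,b)$ of net points with $\|a-b\|>\omega$, choose a set $A$ with
$$M_b(A)-M_a(A)-\kappa\gamma_a(A^\uparrow)>\tau_n .$$

Let $\hat R$ be the empirical law of the second half, and put $t=(1-\epsilon)\tau_n/2$. Call a net point $a$ feasible if every chosen set $A$ satisfies
$$(1-\epsilon)M_a(A)-t\ \le\ \hat R(A)\ \le\ (1-\epsilon)M_a(A)+\epsilon\gamma_a(A^\uparrow)+t .$$
Realisability gives $Q(A)\le\gamma_\theta(A^\uparrow)$. By Hoeffding's inequality and a union bound, the net point nearest to $\theta$ is therefore feasible with probability $7/8$. By the choice of the sets, any two feasible points are within $\omega$ of each other. So any feasible point has error at most $\omega+1/n\le2\omega$. ∎

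We will twice use the inequality
$$\ell_{\mu u}-1\le\mu\|u_S\|^2+2\mu(\ell_u-1)_+\qquad\text{for }\|u\|\le1,\ \mu\in[0,1].\tag{5}$$
It follows from $\ell_{\mu u}=\ell_u^\mu\,e^{\mu(1-\mu)\|u_S\|^2/2}\le(1+\mu(\ell_u-1)_+)(1+\mu\|u_S\|^2)$.

**Lemma 10 (self-improvement).** Let $\rho\in(0,1]$. Then $D(\rho\theta)\le D(\theta)$. If moreover $\|\theta\|\le1$, $D(\theta)\le\tau\le\min\{\kappa,1\}$ and $s\in(0,1]$, then
$$D(\rho\theta/12)\le\kappa\big(e\,\tau^{1-3s/2}/\kappa\big)^r,\qquad r=1+s/\rho^2 .$$

*Proof.* Let $Ug(S,x)=\mathbb E\,g(S,\rho x+\sqrt{1-\rho^2}X')$, with $X'\sim\gamma_0$, be the Ornstein–Uhlenbeck operator. It preserves positivity and means, commutes with taking outputs and loads, and maps $\ell_\theta$ to $\ell_{\rho\theta}$.

Take $g$ and $h$ from Lemma 8(b). Then $Ug$ has load at most $\kappa$, and
$$\widehat{Ug}+Uh\ge(\ell_{\rho\theta}-1)_+.$$
Lemma 8(a) now gives the first claim.

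For the second, let $g'=\{\|\theta_S\|^2+2U(g+h)\}/12$. By (5), its output is at least $\ell_{\rho\theta/12}-1$. By (4), its load is at most $(8\kappa+2U\bar h)/12$. Hence
$$D(\rho\theta/12)\le\mathbb E(U\bar h-\kappa)_+\le\kappa\big(\|U\bar h\|_r/\kappa\big)^r.$$
Nelson's hypercontractive inequality [11] states that $\|UF\|_r\le\|F\|_{1+\rho^2(r-1)}$. With Jensen's inequality and Lemma 8(b), it gives $\|U\bar h\|_r\le\|h\|_{1+s}\le e\,\tau^{1-3s/2}$. ∎

**Proof of Theorem 2.** The lower bound is Lemma 9(a). Under (N),
$$n^{-1/2}\le\tau_n\le\epsilon n^{-\eta/3},\qquad\kappa\le\sqrt n.\tag{6}$$
Apply Lemma 10 with $\tau=\tau_n$, $s=\eta/9$, and $\rho$ chosen so that $r=20/\eta$. If $\|\theta\|\le1$ and $D(\theta)\le\tau_n$, then
$$D(\rho\theta/12)\le\kappa(en^{-\eta/4})^r\le n^{-3}.$$
The sublevel sets of $D$ are star-shaped, so $\min\{\omega(\tau_n),1\}\le12\,\omega(n^{-3})/\rho$. Now apply Lemma 9(b). ∎

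## 5. Proof of Theorem 3

**Upper bound.** We refine the extreme-value idea of [1]. Let $k=\lceil L\rceil$ and define $t$ by $n\bar\Phi(t)=k$. Then $t\sim\sqrt{2L}$, and $n\bar\Phi(t+y/t)\sim ke^{-y}$ for fixed $y$.

Let $q_T>0$, and let $v$ be supported on $T$ with $v^\top\Sigma v=1$. Let $Y_{T,v}$ be the $k$th largest value of $\langle v,X_i\rangle$ among the rows with $S_i\supseteq T$. Given $X_i$, this inclusion has probability between $\alpha_T=(1-\epsilon)q_T$ and $\alpha_T+\epsilon$. Binomial concentration shows that for each $\zeta>0$, with probability tending to one,
$$\log\alpha_T-\zeta\ \le\ t\,(Y_{T,v}-t-\langle v,\theta\rangle)\ \le\ \log(\alpha_T+\epsilon)+\zeta.\tag{7}$$
This interval has length $\log(1+\kappa/q_T)+2\zeta$.

The set $K$ is a compact neighbourhood of zero. It is the intersection of the slabs $|\langle v,u\rangle|\le\log(1+\kappa/q_T)$ over all such pairs $(T,v)$. Given $\zeta'>0$, we can therefore choose $\zeta$ and finitely many pairs so that the set $F$ of parameters satisfying (7) obeys $t(F-F)\subseteq(1+\zeta')K$. When $\theta\in F$, the circumcentre of $F$ has error at most $(1+\zeta')J(K)/t$.

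**Lower bound.** Fix $\zeta\in(0,1/2)$. By Helly's theorem there is a set $F$ of at most $d+1$ points with $F-F\subseteq(1-\zeta)K$ and circumradius greater than $(1-2\zeta)J(K)$. Put $t=\sqrt{2L}+2$. We show that the means $u/t$, $u\in F$, cannot be distinguished.

We use mechanisms as in Section 4, now with $X\sim N(0,\Sigma)$. Write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm given by $\Sigma^{-1}$. Let $\Pi_S$ be the orthogonal projection, in this geometry, onto $V_S=\{\Sigma w:w=w_S\}$. Then:

- $\Pi_Sx$ depends only on $x_S$, and $X-\Pi_SX$ is independent of $X_S$;
- $|\Pi_Su|^2=u_S^\top\Sigma_{SS}^{-1}u_S$;
- $\ell_\theta=\exp\{(\Pi_S\theta,x)-|\Pi_S\theta|^2/2\}$.

Fix $u_0\in F$ and translate so that $u_0=0$. Then $F\subseteq(1-\zeta)K$. Use the mechanism
$$g(S,x)=\Big(\max_{u\in F}\ell_{u/t}-1\Big)\,\mathbf 1\{|\Pi_Sx|\le t\}\,\frac{\mathbf 1\{|x-\Pi_Sx|\le\sqrt t\}}{\mathbb P(|X-\Pi_SX|\le\sqrt t)}.$$

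To bound its load at $x$, let $\mathcal F$ be the family of $S\in\mathcal S$ for which both indicators equal one. We may assume it is nonempty. Put $T=\bigcap\mathcal F$, so that $\pi(\mathcal F)\le q_T$ and $|\Pi_Tx|\le t$.

The seminorms $|x-\Pi_Tx|$ and $\max_{S\in\mathcal F}|x-\Pi_Sx|$ have the same kernel $V_T$, and there are finitely many families $\mathcal F$. Hence $|x-\Pi_Tx|=O(\sqrt t)$. For $S\in\mathcal F$ and $u\in F$, it follows that
$$(\Pi_Su,x)/t\le|\Pi_Tu|+O(t^{-1/2})\le(1-\zeta)\log(1+\kappa/q_T)+o(1).$$
Therefore, uniformly in $x$ and for large $n$,
$$\bar g(x)\le q_T\{(1+\kappa/q_T)^{1-\zeta}-1\}+o(1)<\kappa.$$

Away from the empty row, the resulting realisable law differs from $(1-\epsilon)\max_{u\in F}M_{u/t}$ by at most $(d+1)\,\mathbb P(\chi_d>t-1)=o(1/n)$ in $L^1$. This holds for every $u_0\in F$. So the corresponding $n$-sample laws are within $o(1)$ of each other in total variation.

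Suppose an estimator has error at most $r$ with probability $1-\delta$ under each of them. Under any one of them, it is then within $r$ of every point of $F/t$ with probability at least $1-(d+1)\delta-o(1)>0$. Hence $tr\ge(1-2\zeta)J(K)$. ∎

## 6. Independently missing entries

### 6.1 Upper bound in Theorem 4

We first record a tail test, in the spirit of [1], that is valid for every $\pi$. Under (N), if $D(\theta)\le\tau_n$, then
$$\min\{\|\theta_T\|,1\}\lesssim L^{-1/2}\log(1+\kappa/q_T)\qquad\text{for all }T.\tag{8}$$
To see this, let $a$ denote the left side. Choose $t\asymp\sqrt L$ with $\bar\Phi(t)=n^{-\eta/3}$, and take $A=\{S\supseteq T,\ \langle\theta_T,x\rangle>t\|\theta_T\|\}$. By (6),
$$q_T\{\bar\Phi(t-a)-\bar\Phi(t)\}\le2\kappa\bar\Phi(t).$$
Since $\bar\Phi(t-a)\ge e^{at/2}\bar\Phi(t)$ for $a\le1\le t$, (8) follows.

By Theorem 2 and star-shapedness, it suffices to show that $\|\theta\|\lesssim\Psi$ whenever $\|\theta\|\le1$ and $D(\theta)\le n^{-3}$. For such $\theta$, (4) gives $\mathbb E\|\theta_S\|\lesssim\epsilon$.

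**The case $q\le1/2$.** By (8), $\|\theta\|_\infty\lesssim\lambda/\sqrt L$, so $\|\theta\|\lesssim\lambda\sqrt{d/L}$. Hölder's inequality gives
$$q^3\|\theta\|^6=(\mathbb E\|\theta_S\|^2)^3\le(\mathbb E\|\theta_S\|)^2\,\mathbb E\|\theta_S\|^4\lesssim\epsilon^2\big(q^2\|\theta\|^4+q\|\theta\|^2\|\theta\|_\infty^2\big).$$
Hence $\|\theta\|\lesssim\epsilon/\sqrt q+\sqrt{\epsilon\|\theta\|_\infty/q}$, which is the last term of $\Psi$.

**The case $q>1/2$.** Since $\mathbb E\|\theta_S\|\ge q\|\theta\|$, we have $\|\theta\|\lesssim\epsilon$. If $|T|\le1/p$, then $q_T\ge1/4$, so (8) gives $\|\theta_T\|\lesssim\epsilon/\sqrt L$. Partitioning $[d]$ into such sets gives
$$\|\theta\|\lesssim\epsilon\big(L^{-1/2}+\sqrt{dp/L}\big).\tag{9}$$

One more test is needed. By symmetry, assume $\theta_j\ge0$ for all $j$. Put $\beta=1/(7+dp^2L)$ and define $s$ by $\bar\Phi(s)=\beta$. Then $s\ge1$ and $s^2\asymp\log(e+dp^2L)$. Put $V=\sqrt{\beta L/2}$, so that $pV\sqrt d\le1$. For $v\in[0,1]^d$ with $\|v\|\le V$, let
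$$f=\prod_{j\in S}\big(1+\beta^{-1}v_j\mathbf 1\{x_j>s\}\big)\Big/\prod_{j=1}^d(1+qv_j).$$
Independence of the coordinates gives
$$\mathbb Ef=1,\qquad\mathbb E\max_Sf\le e^{p\|v\|_1}\le e,\qquad\mathbb Ef^2\le e^{\|v\|^2/\beta}\le\sqrt n .$$
Also $\bar\Phi(s-\theta_j)\ge\beta(1+s\theta_j)$ by Mills' inequality, so $M_\theta f\ge1+s\langle v,\theta\rangle/3$.

Take $g$ and $h$ from Lemma 8(b), so that $\|h\|_2\le en^{-3/4}$. Then
$$s\langle v,\theta\rangle/3\le\mathbb E[fg]+\mathbb E[fh]\le e\kappa+en^{-1/2}\lesssim\epsilon .$$

Let $T=\{j:V\theta_j>\|\theta\|\}$. Then $|T|\le V\sqrt d\le1/p$, so $\|\theta_T\|\lesssim\epsilon/\sqrt L$. The choice $v=V\theta_{T^c}/\|\theta\|$ gives $\|\theta_{T^c}\|^2\lesssim\epsilon\|\theta\|/(sV)$. Since $1/V\lesssim L^{-1/2}+p\sqrt d$,
$$\|\theta\|\lesssim\epsilon\big(L^{-1/2}+p\sqrt d/s\big).$$
Taking the better of this bound and (9) gives $\|\theta\|\lesssim\Psi$.

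### 6.2 Lower bound for $q\le1/2$

By Lemmas 8(a) and 9(a), it suffices to construct mechanisms. Let $c>0$ be a small universal constant. Let $\theta$ have $k$ entries equal to $a>0$ and the rest zero, where
$$k\le\min\{d,L\},\qquad a\le c\lambda/\sqrt L,\qquad a\sqrt k\le c,\qquad\min\{a\sqrt{qk},\ aqk\}\le c\epsilon.\tag{10}$$
Our mechanism uses only these $k$ coordinates, so we regard $x$ as a vector in $\mathbb R^k$. It reveals a pattern only when the hidden part has typical size and points against $\theta$:
$$g=4(\ell_\theta-1)_+\,\mathbf 1\{\|x_S\|\le4\sqrt L\}\,\mathbf 1\{\|x_{S^c}\|^2\le2k,\ \langle\theta,x_{S^c}\rangle\le0\}.$$

Given $Z$, the last event has probability at least $1/4$, by Markov's inequality and symmetry. Gaussian concentration therefore gives
$$\mathbb E(\ell_\theta-1-\hat g)_+\le M_\theta(\|x_S\|>4\sqrt L)\le e^{-(3\sqrt L-1)^2/2}\le n^{-3}.$$

We now show that $\bar g\le\epsilon$. The load vanishes unless $\|x\|\le5\sqrt L$. In that case $b:=a\|x\|\le5c\lambda$. Since $e^\lambda=1+\epsilon/q\le1/q$, Bernoulli's inequality gives
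$$be^b\le e^{2b}-1\le\min\{10c\,\epsilon/q,\ 20c/\sqrt q\}.$$

Put $\chi_j=(\mathbf 1\{j\in S\}-q)/p$ and $Y=a\sum_j\chi_jx_j$. Where $g>0$, we have $\ell_\theta\le e^Y$. The $\chi_j$ are independent and centred, with $|\chi_j|\le1$ and $\mathbb E\chi_j^2\le2q$. So $\mathbb Ee^{t\chi_j}\le1+qt^2e^{|t|}$, and
$$\mathbb E_S(e^Y-1)^2\le\mathbb E_Se^{2Y}-1\le\exp(4qb^2e^{2b})-1\le8qb^2e^{2b}.\tag{11}$$

- Suppose $\|x\|^2>4k$. Then $g>0$ forces $\|x_S\|^2\ge\|x\|^2/2$, an event of $\pi$-probability at most $2q$. By Cauchy–Schwarz and (11), $\bar g\le16qbe^b\le160c\epsilon$.
- Suppose $\|x\|^2\le4k$. Then $b\le2a\sqrt k\le2c$, and (11) gives $\bar g\le Ca\sqrt{qk}$. Also $\|x\|_1\le2k$, so $\bar g\le4(\mathbb E_Se^{a\|x_S\|_1}-1)\le4(e^{4aqk}-1)$.

By (10), $\bar g\le\epsilon$ in both cases. Hence $\mathcal E_n\ge a\sqrt k/2$.

Now take $a=ca_0$ with $a_0=\min\{1,\lambda/\sqrt L\}$, and
$$k=\Big\lfloor\min\Big\{d,\ L,\ a_0^{-2},\ \max\Big(\frac{\epsilon^2}{qa_0^2},\frac\epsilon{qa_0}\Big)\Big\}\Big\rfloor .$$
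Then $k\ge1$, because $a_0\le\lambda\le\epsilon/q$. Condition (10) holds, and $a\sqrt k\gtrsim\min\{\Psi,\lambda\}$. Finally $\lambda\gtrsim\min\{1,\epsilon/q\}\gtrsim\Psi$.

### 6.3 Lower bound for $q>1/2$

First take $\theta=(c\epsilon/\sqrt L,0,\dots,0)$ and $g=(\ell_\theta-1)_+\mathbf 1\{x_1\le3\sqrt L\}$. The load is at most $\epsilon$, and $D(\theta)\le\bar\Phi(3\sqrt L-1)\le n^{-3}$. This gives the term $\epsilon/\sqrt L$.

For the other term, assume $p>0$. Put $r=3L$ and
$$s=\max\big\{2,\ p\sqrt d,\ \sqrt{(r+2)p},\ \sqrt{2\log(e+drp^2)}\big\},\qquad a=p/s,\qquad u=(a,\dots,a).$$
Then $\|u\|\le1$. For a single standard Gaussian coordinate, define
$$\ell(x)=e^{ax-a^2/2},\qquad\xi=(q\ell-1)_+,\qquad m=\mathbb E\xi,\qquad w=\frac{(1-q\ell)_+}{p+m}.$$
We have $\mathbb Ew=1$ and $\mathbb Ew^2\le1+(e^{a^2}-1)/p^2\le2$. The mechanism
$$g_0=\prod_{j\in S}\ell(x_j)\prod_{j\notin S}w(x_j)$$
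has output $\ell_u$. Its load is $\prod_j(1+\zeta(x_j))$, where $\zeta=q\ell+pw-1=\xi-mw$ has mean zero.

Since $q\ell(x)\le e^{a(x-s)}$, the function $\xi$ vanishes for $x\le s$. For $y\ge0$ we have $\xi(s+y)\le aye^{ay}$ and $1+\xi(s+y)\le e^{ay}$. With $\phi$ the standard normal density, and using $(r+2)a\le s$,
$$\mathbb E[\xi^2(1+\xi)^r]\le a^2\int_0^\infty y^2e^{(r+2)ay}\phi(s+y)\,dy\le\tfrac12a^2e^{-s^2/2}.$$
The functions $\xi$ and $w$ have disjoint supports, and $m^2\le\mathbb E\xi^2$. Taylor's theorem therefore gives
$$\mathbb E(1+\zeta)^r\le1+\tfrac{r^2}2\,\mathbb E[\zeta^2(1+\xi)^r]\le1+\tfrac{3r^2}2\,\mathbb E[\xi^2(1+\xi)^r]\le1+r^2a^2e^{-s^2/2}.$$
Hence $\|\bar g_0\|_r\le\exp(dra^2e^{-s^2/2})\le e$.

Put $\mu=\kappa/(7e)$ and $g=\mu(1+2g_0)$. By (5), $\hat g\ge\ell_{\mu u}-1$. Also $\|\bar g\|_r\le\kappa/e$. So
$$D(\mu u)\le\mathbb E(\bar g-\kappa)_+\le\kappa e^{-r}\le n^{-3}.$$
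Thus $\mathcal E_n\gtrsim\epsilon p\sqrt d/s$, which completes the proof of Theorem 4. ∎

### 6.4 Proof of Corollary 5

(a) Condition (N) holds with $\eta=1/4$. If $D(\theta)\le\tau_n$, then (8) gives $\|\theta\|_\infty\le C/\sqrt L\le1$. So $\mathcal E_n\lesssim\sqrt{d/L}$ by Lemma 9(b).

Let $\epsilon<1/2$, so that $\kappa<1$. Comparing total variation with the Hellinger affinity gives, for the same $\theta$,
$$1-\kappa-\tau_n\le1-\mathrm{TV}(M_\theta,M_0)\le\prod_j\big(p+qe^{-\theta_j^2/8}\big)\le e^{-q\|\theta\|^2/9}.$$
Hence also $\mathcal E_n\lesssim1$. The matching lower bound is in Theorem 4.

Let $\epsilon\ge1/2$. Put $a=p/(4\sqrt L)$ and $\theta=(a,\dots,a)$. Let $\tilde\ell(x)=e^{ax-a^2/2}\mathbf 1\{x\le4\sqrt L\}$, so that $\tilde\ell\le e^p\le1/q$. The mechanism
$$g=\prod_{j\in S}\tilde\ell(x_j)\prod_{j\notin S}\frac{1-q\tilde\ell(x_j)}p$$
has load $1\le\kappa$. Its output is at least $\ell_\theta$ unless some observed entry exceeds $4\sqrt L$. So $D(\theta)\le d\,\bar\Phi(3\sqrt L)\le n^{-3}$, and $\mathcal E_n\ge\frac p8\sqrt{d/L}$.

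The sample complexity follows because $\mathcal E_n$ is nonincreasing in $n$.

(b) The lower bound $\epsilon$ is in Theorem 4, and the lower bound $\sqrt{d/n}$ holds even for complete data.

For the upper bound under arbitrary contamination, note that the sets $\{\ell_\theta>\ell_{\theta'}\}$ are half-spaces in $(\mathbf 1_S,x_S)\in\mathbb R^{2d}$. The minimum distance estimator over these sets [10] therefore satisfies $\mathrm{TV}(M_{\hat\theta},M_\theta)\lesssim\epsilon+\sqrt{d/n}$ with probability $3/4$. By (4) and monotonicity along rays, this distance is at least $\frac q3\min\{1,\|\hat\theta-\theta\|\}$. ∎

## 7. Proofs of Propositions 6 and 7

**Proof of Proposition 6.** Let $\theta$ have equal positive entries and norm
$$\rho=c\,p_0\min\{\epsilon,\ L^{-1/2}\log(1+\epsilon\sqrt{r_\pi})\}.$$
Put $y^S_j=\theta_j(\mathbf 1\{j\in S\}-q_j)/p_j$. Then
$$(y^S)_S=\theta_S,\qquad\|y^S\|\le c\epsilon,\qquad\|\mathbb E_S\,y^S(y^S)^\top\|_{\rm op}\le\rho^2/(p_0^2r_\pi).$$
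With $b=4\rho\sqrt L$, use the mechanism
$$g=2\big(e^{\min\{\langle y^S,x\rangle,\,b\}}-1\big)_+.$$

Given $Z$, we have $\langle y^S,X\rangle\ge\langle\theta,X_S\rangle$ with probability at least $1/2$. Hence
$$\mathbb E(\ell_\theta-1-\hat g)_+\le M_\theta(\langle\theta,x_S\rangle>b)\le\bar\Phi(3\sqrt L)\le n^{-4}.$$

For small $c$, the load has mean at most $\epsilon/2$. By Bernoulli's inequality, its Lipschitz constant is at most
$$\frac{2e^b\rho}{p_0\sqrt{r_\pi}}\le\frac{e^{2b}-1}{2p_0\sqrt{Lr_\pi}}\le\frac{4c\epsilon}{\sqrt L}.$$
Gaussian concentration gives $\mathbb E(\bar g-\kappa)_+\le n^{-4}$. Lemmas 8(a) and 9(a) now give $\mathcal E_n\ge\rho/2$. ∎

**Proof of Proposition 7.** *Error $\epsilon\sqrt{d/L}$.* We use extreme quantiles coordinatewise, as in [1, 2]. Let $k=\lceil n^{1-\eta/2}\rceil$, and define $t_j\asymp\sqrt L$ by $nq_j\bar\Phi(t_j)=k$. Estimate $\theta_j$ by the $k$th largest observed value of coordinate $j$, minus $t_j$.

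The number of observed values above $\theta_j+t$ is binomial, with mean within a factor $1\pm\epsilon/q_0$ of $nq_j\bar\Phi(t)$. We have $-(\log\bar\Phi)'(t)\ge t$ and $\epsilon^2k\ge n^{\eta/2}$. Chernoff's bound at $t=t_j\pm C\epsilon/\sqrt L$ and a union bound show that, with probability $3/4$, every coordinate has error at most $C\epsilon/\sqrt L$.

*Error $\epsilon$.* We use two known polynomial-time estimators, each succeeding with probability $7/8$.

1. The iterative imputation estimator of [1, §3], run with the algorithm of [12], has squared error $O(\epsilon+d\log(2d)/n)$ under arbitrary contamination, when $q_{\min}\ge q_0$, $\epsilon$ is small and $n\gtrsim\log^2(2d)$.
2. The estimator of [13, Theorem 1.3] has error $O(\epsilon')$ for complete data from $(1-\epsilon')N(\mu,I)+\epsilon'Q$, with $Q$ arbitrary, when $\epsilon'$ is below a universal constant and $n\gg(d/\epsilon'^2)\,\mathrm{polylog}(d/\epsilon')$.

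Apply the first to half of the sample. This gives $\tilde\theta$ such that $\Delta=\theta-\tilde\theta$ satisfies $\|\Delta\|^2\le C\epsilon$.

In the other half, subtract $\tilde\theta$ and fill each missing entry with an independent $N(0,1)$ variable. Let $\phi_d$ be the standard Gaussian density on $\mathbb R^d$, and put $\mu=(q_j\Delta_j)_j$. By Jensen's inequality, an uncontaminated row now has density
$$\mathbb E_S\,\phi_d(x-\Delta_S)\ge\exp\big(\mathbb E_S\log\phi_d(x-\Delta_S)\big)=e^{-\sum_jp_jq_j\Delta_j^2/2}\,\phi_d(x-\mu).$$
So the completed rows are exactly a Huber contamination of $N(\mu,I)$ at level $C'\epsilon$. The second estimator returns $\hat\mu$ with $\|\hat\mu-\mu\|=O(\epsilon)$. Output $\hat\theta_j=\tilde\theta_j+\hat\mu_j/q_j$. ∎
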